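\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title{Quantization of Poisson traces on Poisson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
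We prove that the cocommutative elements of the Etingof--Kazhdan quantization of a Lie bialgebra $\g$ form an algebra isomorphic to $C(\g)[[\hbar]]$, where $C(\g)$ is the kernel of the cobracket of $U(\g)$. This is the degree zero part of a formality theorem: the Hochschild complex of the coalgebra $U_\hbar(\g)$ is quasi-isomorphic, as a differential graded algebra, to its Poisson analogue. The theorem holds in any dimension, and also for twisted traces. We also prove that the Poisson traces on a connected affine algebraic Poisson group can be quantized compatibly with convolution.
\end{abstract}

\maketitle

Throughout, $\kk$ is a field of characteristic zero and $R=\kk[[\hbar]]$.

\section*{Introduction}

The aim of this paper is to quantize the Poisson traces on a Poisson group. We do this for the formal group of an arbitrary Lie bialgebra and for connected affine algebraic Poisson groups.

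The problem is the following. Let $\g$ be a Lie bialgebra over $\kk$, and let $H$ be a quantized universal enveloping (QUE) algebra with classical limit $\g$. The cocommutative elements
$$
C(H)=\{h\in H\mid \Delta(h)=\Delta^{21}(h)\}
$$
form a subalgebra of $H$, which contains the characters of all comodules of finite rank. Reduction modulo $\hbar$ sends it into
$$
C(\g)=\ker\big(\delta_U:U(\g)\to U(\g)^{\ot2}\big),
$$
where $\delta_U$ is the co-Poisson cobracket. If $\g$ is finite dimensional, then $C(H)$ consists of the continuous traces on the quantized function algebra $H^*$, and $C(\g)$ consists of the continuous Poisson traces on the formal group of $\g$. In both cases the product is convolution.

One asks whether every element of $C(\g)$ lifts to $C(H)$, and whether the product is deformed. Lifts do not exist for all $H$: replacing $\hbar$ by $\hbar^2$ in a noncocommutative QUE algebra gives a noncocommutative quantization of a Lie bialgebra with zero cobracket. The question therefore concerns the functorial quantization $U_\hbar(\g)$ of Etingof and Kazhdan (\cite{EK1,EK2}). We use it in the form given by \v Severa (\cite{Se}; see \cite{Br} for a comparison of the two forms).

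Several cases have been studied. Drinfeld showed that $C(H)$ is commutative if $H^*$ is quasitriangular (\cite{Dr1}). If $\g$ is dual to a finite dimensional coboundary Lie bialgebra $\cc$, Enriquez and Halbout identified $C(\g)$ with $S(\cc^*)^\cc$, and they quantized this algebra under the assumption that $\cc$ has a twist quantization (\cite{EH}). Feng and Tsygan computed the Hochschild homology of the standard quantizations of semisimple groups (\cite{FT}). For Kontsevich star products, Hochschild and Poisson homology are related by the formality theorem for chains (\cite{Sh,Do}); that theorem requires finite dimension and says nothing about convolution. The closest result to ours is due to Brochier (\cite{Br}), who proved that the \emph{center} of the quantization of a finite dimensional Poisson group is a trivial deformation of the Poisson center. To our knowledge, the general question for traces has remained open.

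We prove that there is an isomorphism of algebras
$$
C(U_\hbar(\g))\simeq C(\g)[[\hbar]]
$$
for every $\g$, of any dimension (Corollary \ref{cor:zero}). More generally, the Hochschild complex of the coalgebra $U_\hbar(\g)$ is quasi-isomorphic, as a differential graded (dg) algebra, to an explicit dg algebra which in finite dimension is dual to the Koszul--Brylinski complex. The same holds after twisting by any automorphism congruent to the identity (Theorem \ref{thm:main}). For algebraic groups we prove the statement about traces (Theorem \ref{thm:group}). We do not consider higher degrees for algebraic groups, nor Connes' operator.

Traces twisted by $S^{-2}$, where $S$ is the antipode, are endomorphisms of a Yetter--Drinfeld module. They can be reached through the equivalence of categories of \cite{EK6}, in the spirit of \cite{Br}. Ordinary traces are endomorphisms of an \emph{anti}-Yetter--Drinfeld module (\cite{HKRS}), to which this equivalence does not apply. Our proof has three steps:

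(a) we adjoin a derivation to the Lie bialgebra. Its Drinfeld--Yetter modules then carry a ``charge'', and we quantize the modules of charge $\hbar$ into twisted Yetter--Drinfeld modules. This quantization is functorial even for maps which do not commute with the adjoined derivation;

(b) we resolve a Verma module of charge $\hbar$ by modules which are acyclic both classically and after quantization;

(c) we compare the classical and the quantum complexes with one dg algebra of endomorphisms of this resolution.

Section \ref{s:alg} introduces the two dg algebras. Section \ref{s:DY} deals with charged modules and constructs the resolution. Step (a) is carried out in Section \ref{s:quant}, and the proof is completed in Section \ref{s:main}. Section \ref{s:group} treats algebraic groups.

\subsection*{Notation}
Modules over $R$ are topologically free, and tensor products, enveloping algebras and symmetric algebras are $\hbar$-adically completed. The sign $\equiv$ denotes congruence modulo $\hbar$. We write $h_1\ot h_2$ for a coproduct, $w_0\ot w_1$ for a right coaction, and $\delta(x)=x'\ot x''$ for a cobracket.

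We fix a Lie bialgebra $\a$ over $R$, for instance $\g[[\hbar]]$, and set $U=U(\a)$. Its Hopf operations are $m_0,\Delta_0,S_0,\eps$, and $\delta_U:U\to U^{\ot2}$ is the derivation along $\Delta_0$ which extends $\delta$. A \emph{biderivation} of $\a$ is a derivation of both the bracket and the cobracket; its extension to $U$ is denoted by the same letter. The map
$$
D(x)=-\tfrac12[x',x'']
$$
is a biderivation, and it commutes with all biderivations. We fix a biderivation $\theta$ and set $\eta=-D-\theta$. Ordinary traces correspond to $\theta=0$.

\section{Two differential graded algebras}\label{s:alg}

\subsection{The algebra $C^\bullet_\sigma(H)$}
Let $H$ be a Hopf algebra over $R$ and $\sigma$ a Hopf automorphism of $H$. Set $C^n=H^{\ot(n+1)}$, with factors numbered from $0$ to $n$. For $0\le i\le n$, let $\partial_i:C^n\to C^{n+1}$ apply $\Delta$ to the $i$th factor, and set
$$
\partial_{n+1}(h\ot g^1\ot\dots\ot g^n)=h_2\ot g^1\ot\dots\ot g^n\ot\sigma(h_1).
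$$
These maps are algebra morphisms and satisfy the coface identities. So the differential $\sum(-1)^i\partial_i$ and the product
\begin{equation}\label{cup}
a\cup b=(\partial_{m+n}\cdots\partial_{m+1}a)\,(\partial_0^m b),\qquad a\in C^m,\ b\in C^n,
\end{equation}
define a dg algebra $C^\bullet_\sigma(H)$. It is the $\sigma$-twisted Hochschild complex of the coalgebra $H$. Its cohomology in degree zero is
$$
C_\sigma(H)=\{h\in H\mid h_1\ot h_2=h_2\ot\sigma(h_1)\}.
$$

\subsection{$\sigma$-modules}
A \emph{$\sigma$-module} is a left $H$-module $W$ with a right coaction $\rho$ such that
\begin{equation}\label{sigma}
\rho(hw)=h_2w_0\ot h_3w_1\,S\sigma(h_1).
\end{equation}
These are generalized Yetter--Drinfeld modules in the sense of \cite{PS}. Let $B^n(W)=W\ot H^{\ot n}$ be the cobar complex of the comodule $W$. Its cofaces are $\partial_0=\rho\ot\id$, the coproducts $\partial_1,\dots,\partial_n$ of the $n$ factors $H$, and $\partial_{n+1}(y)=y\ot1$. We let $C^n$ act on $B^n(W)$ by
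\begin{multline*}
(h\ot g^1\ot\dots\ot g^n)(w\ot k^1\ot\dots\ot k^n)\\
=h_{n+1}w\ot g^1k^1S\sigma(h_n)\ot\dots\ot g^nk^nS\sigma(h_1).
\end{multline*}
The next lemma is a multiplicative form of the usual reduction of Hochschild homology to the adjoint module (cf.\ \cite{FT}).

\begin{lemma}\label{l:cobar}
Formula \eqref{cup} makes $B^\bullet(W)$ a left dg module over $C^\bullet_\sigma(H)$, functorially in $W$. If $W$ is a free $H$-module on one generator $w$ and $\rho(w)=w\ot1$, then $a\mapsto a\cup w$ is an isomorphism $C^\bullet_\sigma(H)\to B^\bullet(W)$.
\end{lemma}

\begin{proof}
We must check that $\partial_i(ay)=\partial_i(a)\partial_i(y)$. For $i=0$ this is \eqref{sigma}. For $1\le i\le n$ it holds because $S\sigma$ reverses coproducts. For $i=n+1$ it follows from $\sigma(h_1)S\sigma(h_2)=\eps(h)$. In the second statement, the inverse map is
\[
hw\ot g^1\ot\dots\ot g^n\mapsto h_{n+1}\ot g^1\sigma(h_1)\ot\dots\ot g^n\sigma(h_n).\qedhere
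\]
\end{proof}

\subsection{The algebra $E$}\label{ss:E}
Let $E=\wedge\a\rtimes U$. This graded algebra has generators $x$ of degree $0$ and $\bar x$ of degree $1$, linear in $x\in\a$, and relations
$$
xy-yx=[x,y],\qquad x\bar y-\bar yx=\ol{[x,y]},\qquad \bar x\bar y+\bar y\bar x=0.
$$
The relations are preserved by the following derivations, of degrees $-1$, $2$ and $1$:
$$
\partial:\ x\mapsto0,\ \bar x\mapsto x;\qquad
\lambda:\ x\mapsto\tfrac12\ol{x'}\,\ol{x''},\ \bar x\mapsto0;\qquad
\bar\theta:\ x\mapsto\ol{\theta x},\ \bar x\mapsto0.
$$
For $\lambda$, this is the cocycle condition. Set $d_\theta=\lambda\partial-\partial\lambda+\bar\theta$. Then
\begin{equation}\label{dtheta}
d_\theta\bar x=\tfrac12\ol{x'}\,\ol{x''},\qquad
d_\theta x=\tfrac12\big(\ol{x'}x''+x''\ol{x'}\big)+\ol{\theta x}=\ol{x'}x''-\ol{\eta x}.
\end{equation}
We will see in Lemma \ref{l:CE} that $d_\theta^2=0$.

\begin{remark}\label{r:KB}
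For a finite dimensional Lie bialgebra, $E$ is the convolution algebra of currents supported at the unit of its formal Poisson group. The operator $\partial$ is the boundary, and $\lambda$ is the exterior product with the Poisson bivector; the latter is a derivation because the bivector is multiplicative. So $d_0$ is, up to sign, the transpose of the Koszul--Brylinski differential (\cite{Bry}).
\end{remark}

\begin{lemma}\label{l:ker}
The map $\iota:E^1=\a\ot U\to U^{\ot2}$, $\bar yu\mapsto u_1\ot yu_2$, is injective, and for $u\in U$
\begin{equation}\label{iota}
\iota(d_\theta u)=(\id\ot\theta)\Delta_0(u)-\delta_U(u).
\end{equation}
Hence the kernel of $d_\theta$ on $U$ is $C_\theta(\a):=\{u\mid\delta_U(u)=(\id\ot\theta)\Delta_0(u)\}$.
\end{lemma}

\begin{proof}
The map $u\ot v\mapsto u_1\ot vS_0(u_2)$ takes $\iota(\bar yu)$ to $u\ot y$, so $\iota$ is injective. It is a morphism of $U$-bimodules, where $U$ acts on $U^{\ot2}$ through $\Delta_0$. So both sides of \eqref{iota} are derivations, and we may assume that $u=x\in\a$. The left side is then $x''\ot x'+1\ot(x'x''+Dx+\theta x)$, and $x'x''=-Dx$.
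\end{proof}

\subsection{Two standard lemmas}
In this subsection, complexes are bounded below.

\begin{lemma}\label{l:flat}
A morphism of complexes which is a quasi-isomorphism modulo $\hbar$ is a quasi-isomorphism. If $P$ is a complex in degrees $\ge0$ and $H^1(P/\hbar)=0$, then $H^0(P)$ is topologically free, with reduction $H^0(P/\hbar)$.
\end{lemma}

\begin{proof}
By successive approximation, $H^i(P/\hbar)=0$ implies $H^i(P)=0$. For the first statement, apply this to the cone. For the second, use the long exact sequence of multiplication by $\hbar$.
\end{proof}

We call two dg algebras \emph{equivalent} if they are joined by a chain of morphisms of dg algebras which are quasi-isomorphisms.

\begin{lemma}\label{l:bimod}
Let $P$ be a dg bimodule over dg algebras $A$ and $A'$, and let $e\in P^0$ be a cocycle. Assume that $a\mapsto ae$ and $a'\mapsto ea'$ are quasi-isomorphisms. Then $A$ and $A'$ are equivalent, and the classes $[a]$, $[a']$ correspond to each other if and only if $[ae]=[ea']$.
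\end{lemma}

\begin{proof}
Equip $A\oplus P[-1]\oplus A'$ with the product of upper triangular matrices and with the differential $(a,y,a')\mapsto(da,\,ae-ea'-dy,\,da')$. The projections to $A$ and $A'$ are surjective morphisms of dg algebras. Their kernels are shifted cones of the two given maps.
\end{proof}

\section{Drinfeld--Yetter modules with a charge}\label{s:DY}

\subsection{The category $\cD$}
A Drinfeld--Yetter module over a Lie bialgebra $(\mathfrak b,\hbar\delta)$ is a $\mathfrak b$-module $V$ with a map $\gamma:V\to\mathfrak b\ot V$, written $\gamma(v)=v^-\ot v^0$, such that
\begin{gather}
\hbar(\delta\ot\id)\gamma=(\id-(21)\ot\id)(\id\ot\gamma)\gamma,\label{coact}\\
\gamma(xv)=[x,v^-]\ot v^0+v^-\ot xv^0+\hbar\,x'\ot x''v.\label{compat}
\end{gather}
These modules form a symmetric monoidal category, with infinitesimal braiding
$$
t(v\ot w)=v^0\ot v^-w+w^-v\ot w^0
$$
(see \cite[\S5]{Se}).

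We take $\mathfrak b=\a\oplus Rp$, where $[p,x]=\eta(x)$ for $x\in\a$ and $\delta(p)=0$. From now on we write the coaction as $v\mapsto\gamma(v)+p\ot cv$, where $\gamma(v)=v^-\ot v^0$ lies in $\a\ot V$. The operator $c$ commutes with the action and with $\gamma$, and $\gamma$ satisfies \eqref{coact}. For $x\in\a$, relation \eqref{compat} becomes
\begin{equation}\label{charged}
\gamma(xv)=[x,v^-]\ot v^0+v^-\ot xv^0+\hbar\,x'\ot x''v-\eta(x)\ot cv.
\end{equation}
The infinitesimal braiding becomes
\begin{equation}\label{t}
t=t^\a+p\ot c+c\ot p,
\end{equation}
where $t^\a$ is given by the previous formula and only involves $\gamma$ and the action of $\a$. We say that $V$ has \emph{charge} $s\in R$ if $c=s\cdot\id$.

Let $\cD$ be the category of those $V$ such that $c\equiv0$ and $V/\hbar V$ has an exhaustive filtration $0=V_{-1}\subset V_0\subset\cdots$ by $\mathfrak b$-submodules with $\gamma(V_k)\subset\a\ot V_{k-1}$. It is closed under tensor products.

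\subsection{The modules $M$ and $N$}
Let $s\in\{0,\hbar\}$. There is a unique Drinfeld--Yetter structure on the regular module $U(\mathfrak b)$ for which the coaction of $1$ is $s\,p\ot1$; this is the usual induced module. Right multiplication by $p$ is an endomorphism of it. The cokernel is $U$, with $\a$ acting by left multiplication, $p$ acting by $\eta$, $c=s$ and $\gamma(1)=0$. We call this module $M$ if $s=0$ and $N$ if $s=\hbar$. In both cases $\gamma\equiv0$, so $M$ and $N$ are in $\cD$.

Relation \eqref{charged} implies the following property of $N$:
\begin{equation}\label{univ}
\begin{gathered}
\text{if $V$ has charge $\hbar$, $v\in V$ and $\gamma(v)=0$,}\\
\text{then the map $N\to V$, $u\mapsto uv$, commutes with $\gamma$.}
\end{gathered}
\end{equation}
This map need not commute with $p$.

\subsection{The complex $E(V)$}
If $V$ has charge $\hbar$, set $E(V)=E\ot_UV=\wedge\a\ot V$ and
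$$
d(e\ot v)=\hbar\,d_\theta(e)\ot v+(-1)^{|e|}e\,\ol{v^-}\ot v^0.
$$
By \eqref{dtheta} and \eqref{charged}, the map $d$ is well defined.

\begin{lemma}\label{l:CE}
We have $d_\theta^2=0$, and $E(V)$ is a left dg module over $(E,\hbar d_\theta)$. It is functorial for maps which commute with $\a$ and $\gamma$. Moreover $H^0(E(V))=\ker\gamma$ and $E(N)=(E,\hbar d_\theta)$.
\end{lemma}

\begin{proof}
Relation \eqref{coact} says that $d^2(1\ot v)=0$. For $V=N$ we have $d=\hbar d_\theta$, so $d_\theta^2x=0$ for $x\in\a$. The co-Jacobi identity gives $d_\theta^2\bar x=0$. As $d_\theta^2$ is a derivation, it vanishes, and then so does $d^2$. The other statements are clear.
\end{proof}

\subsection{A resolution}
Let $K^\bullet=S(\a)\ot\wedge^\bullet\a$ be the de Rham complex of $S(\a)$. The next lemma describes the differential forms on the dual Verma module of \cite{EK1,EK2}.

\begin{lemma}\label{l:K}
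There is a structure of charge $0$ on $K^\bullet$ which makes it a commutative dg algebra in the symmetric monoidal category $\cD$, and such that for $x,y\in\a$
\begin{equation}\label{Kmod}
\gamma(x)\equiv-x\ot1,\qquad y\cdot x\equiv[y,x],\qquad p\cdot x=\eta(x).
\end{equation}
\end{lemma}

\begin{proof}
We work modulo $\hbar^n$ and pass to the limit. For a commutative $R/\hbar^n$-algebra $Q$, the $Q$-points of $\operatorname{Spec}S(\a)$ form the module $\n=\operatorname{Hom}_R(\a,Q)$. The double $\dd=(\a\ot Q)\oplus\n$ is a Lie algebra over $Q$, with
$$
[\xi,\zeta]=-\hbar(\xi\ot\zeta)\circ\delta,\qquad
[x,\xi]=-\xi\circ\ad_x-\hbar\,\xi(x')x''.
$$
Relations \eqref{coact} and \eqref{compat} say that $\xi v=\xi(v^-)v^0$ extends the action of $\a$ to $\dd$.

For $X\in\n$, the operator $\ad_X$ is nilpotent on $\dd$. The infinitesimal left action of $z\in\dd$ on $\exp\n\subset\exp\dd/\exp\a$ is therefore the polynomial vector field
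$$
v_z(X)=\frac{\ad_X}{1-e^{-\ad_X}}\operatorname{pr}_\n\big(e^{-\ad_X}z\big),
$$
and $z\mapsto-v_z$ is a morphism of Lie algebras. For $\xi\in\n$ and $x\in\a$, the function $-v_\xi(X)(x)$ is the pairing of $\xi$ with an element of $\a\ot S(\a)$, obtained by iterating $\hbar\delta$ on $x$. We call this element $\gamma(x)$. We thus obtain an action and a coaction of $\a$ on $S(\a)$ by derivations, satisfying \eqref{coact} and \eqref{compat}.

The construction is natural in $\a$, so the derivation $\eta$ extends the action to $\mathfrak b$. Modulo $\hbar$, $\n$ is an abelian ideal of $\dd$, which gives \eqref{Kmod}. We extend all these derivations to $K^\bullet$ as Lie derivatives. Finally, the polynomial degree gives the filtration required in the definition of $\cD$.
\end{proof}

Set $I^\bullet=N\ot K^\bullet$. This is a complex of objects of $\cD$ of charge $\hbar$, and a right dg module over $K^\bullet$. By the Poincar\'e lemma, the inclusion $N\to I^\bullet$ is a quasi-isomorphism modulo $\hbar$. By \eqref{Kmod},
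\begin{equation}\label{cofree}
I^k/\hbar=\big(U\ot\wedge^k\a\big)/\hbar\ \ot_\kk\ S(\a/\hbar),
\end{equation}
where $-\gamma$ is the differential of polynomials $S(\a/\hbar)\to(\a/\hbar)\ot S(\a/\hbar)$ on the last factor.

\section{Quantization of charged modules}\label{s:quant}

\subsection{The Hopf algebra $U_\hbar(\a)$}\label{ss:Se}
We fix a Drinfeld associator $\Phi$ over $\kk$ (\cite{Dr2}). On a tensor product of objects of $\cD$, each $t_{ij}$ lowers the total filtration modulo $\hbar$. Hence power series in the $t_{ij}$ converge. The braiding $\beta=(21)\circ e^{t/2}$ and the associativity constraint $\Phi(t_{12},t_{23})$ make $\cD$ a braided monoidal category.

Let $\cC$ be the category of modules with commuting operators $p$ and $c$, where $c$ is divisible by $\hbar$. We braid it in the same way, using $t=p\ot c+c\ot p$. Its associativity constraint is trivial, because $\Phi=1$ on commuting arguments.

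Let $F(V)=V/\a V$. The projection $F(X\ot Y)\to F(X)\ot F(Y)$ annihilates $t^\a$. By \eqref{t}, it makes $F:\cD\to\cC$ a braided comonoidal functor. Since $F(V)$ may have torsion, this is to be read modulo $\hbar^n$, followed by a passage to the limit. The values that we use are topologically free, thanks to the identification
$$
F(M\ot V)=V,\qquad [u\ot v]\leftrightarrow S_0(u)v.
$$

We have $t\circ\Delta_0=0$ on $M$, so $(M,\Delta_0,\eps)$ is a cocommutative coalgebra in the braided category $\cD$ (\cite[\S4]{Se}). Let
$$
\tau_{X,Y}:F(X\ot M\ot Y)\to F(X\ot M)\ot F(M\ot Y)
$$
be the map induced by $\Delta_0$. Modulo $\hbar$ it preserves the filtrations, and the associated graded map is the undeformed one, which is bijective. So $\tau_{X,Y}$ is invertible. Also $F(M)=R$.

Under these hypotheses, \cite[Theorem 1]{Se} states that $H=F(M\ot M)$ is a Hopf algebra in $\cC$, with the following operations:
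\begin{itemize}
\item the product is $F(\id\ot\eps\ot\id)\circ\tau_{M,M}^{-1}$, and the unit is $F(\Delta_0)$;
\item the coproduct is induced by $(\id\ot\beta\ot\id)\circ(\Delta_0\ot\Delta_0)$, and the counit by $\eps\ot\eps$;
\item the antipode is $S=F(\beta)$.
\end{itemize}
As $M$ has charge $0$, $H$ is an ordinary Hopf algebra and does not depend on $\eta$. By \cite[Theorem 2]{Se}, it is a quantization of $\a$, with underlying module $U$. This is the QUE algebra $U_\hbar(\a)$.

The operator $p$ acts on $H=U$ by $\eta$. Since $\eta$ can be any biderivation, all biderivations act on $H$ by Hopf derivations. We set
$$
\sigma=e^{\hbar\theta},\qquad\psi=e^{\hbar\eta/2}.
$$
The next lemma is the analogue of \cite[Part III, Proposition A3]{EK2}.

\begin{lemma}\label{l:S2}
We have $S^2=e^{\hbar D}$, and therefore $\psi^{-2}=S^2\sigma$.
\end{lemma}

\begin{proof}
We have $S^2=F(e^t)$, and $t[1\ot u]=[u^-\ot u^0]=-[1\ot u^-u^0]$. Set $\kappa(u)=u^-u^0$. Then $\kappa(1)=0$, and \eqref{charged} with $c=0$ gives $\kappa(xu)=x\kappa(u)-\hbar D(x)u$. So $\kappa=-\hbar D$.
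\end{proof}

\subsection{Layered morphisms}
We omit the associativity constraints, and we say that $X$ passes \emph{over} $Y$ in $\beta_{X,Y}$. Let $V\in\cD$, and consider a tensor product of factors $M$, named $a,b,\dots$, and of one factor $V$. We consider the morphisms which replace each factor $M$ by a number of copies, using $\Delta_0$ and $\eps$, and then apply a braid. By naturality of the braiding, a composite of such morphisms has the same form.

Such a morphism is \emph{layered} with respect to a total order on its strands if the greater strand passes over at each crossing. A layered braid is determined by its permutation and by the order. Moreover, a braid on the copies of one factor can be absorbed by $\Delta_0$, since $M$ is cocommutative. So a layered morphism is determined by its target, viewed as a word in $a,b,\dots,V$, and by the order on the letters of this word.

If the target is cut into blocks $w_1,\dots,w_r$, we write $(w_1)\cdots(w_r)$ for the induced map from $F(\text{source})$ to $F(w_1)\ot\dots\ot F(w_r)$. We use two rules.

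(R1) Passing a block over (resp., under) the next one amounts to applying the braiding of $\cC$ (resp., the inverse braiding). This holds because $F$ is braided.

(R2) Assume that in a layered morphism $\cdots(w\,a)(a\,w')\cdots$, the two displayed copies of $a$ are consecutive for the order. Then they come from the coproduct of a single strand. So applying $F(\id\ot\eps\ot\id)\circ\tau^{-1}$ to these two blocks gives the layered morphism $\cdots(w\,w')\cdots$.

\subsection{The modules $\wt V$}
For charge $0$, the construction below is the one indicated at the end of \cite[\S3]{Se}.

\begin{proposition}\label{p:quant}
The underlying $R$-module of any $V\in\cD$ of charge $\hbar$ has a structure of $\sigma$-module over $H$, denoted by $\wt V$, with the following properties.
\begin{enumerate}
\item A map $V\to V'$ which commutes with $\a$ and $\gamma$ is a morphism $\wt V\to\wt{V'}$.
\item If $\gamma(v)=0$, then $\rho(v)=v\ot1$.
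\item Modulo $\hbar$, the action of $H$ is the action of $U$, and $\rho=\exp(-\gamma)$. Here the coalgebra $H/\hbar$ is identified with $S(\a/\hbar)$ by symmetrization.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\wt V=F(M\ot V)$, and let $H$ act by $F(\id\ot\eps\ot\id)\circ\tau_{M,V}^{-1}$. The two resulting maps $H\ot H\ot\wt V\to\wt V$ both become $F(\id\ot\eps\ot\eps\ot\id)$ on $F(M^{\ot3}\ot V)$. The unit acts as the identity, since (R2) takes $(a\,a)(a\,V)$ to $(a\,V)$.

Define $\rho^\circ:\wt V\to\wt V\ot H$ as the layered morphism
$$
\rho^\circ=(a\,V)(a_+\,a_-),\qquad a_+>V>a_-,
$$
drawn with just the two crossings of $V$ with $a_+$ and $a_-$. Both $(\rho^\circ\ot\id)\rho^\circ$ and $(\id\ot\Delta)\rho^\circ$ have target $(a\,V)(a_+\,a_-)(a_+\,a_-)$. They are layered for any order in which the copies $a_+$ are above $V$ and the copies $a_-$ are below $V$. Indeed, the only other crossing comes from $\Delta$, and there an $a_+$ passes over an $a_-$. The counit axiom is clear, so $\rho^\circ$ is a coaction.

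We claim that, with $\rho^\circ(v)=v_0\ot v_1$,
\begin{equation}\label{YD}
h_1v_0\ot\psi(h_2)v_1=(h_2v)_0\ot(h_2v)_1\,\psi^{-1}(h_1).
\end{equation}
We compose both sides with the isomorphism $\tau_{M,V}=(a\,b)(b\,V)$. Note that $H$ has charge $0$ and $\wt V$ has charge $\hbar$. So the braiding and the inverse braiding $H\ot\wt V\to\wt V\ot H$ of $\cC$ are given by $h\ot v\mapsto v\ot\psi^{\pm1}(h)$.

For the left side, we first apply $\Delta\ot\rho^\circ$ and get
$$
(a_1\,b_1)(a_2\,b_2)(b_3\,V)(b_4\,b_5),
$$
in which $a_2$ passes over $b_1$, $b_4$ over $V$, and $V$ over $b_5$. We then pass the second block over the third and get
$$
(a_1\,b_1)(b_3\,V)(a_2\,b_2)(b_4\,b_5).
$$
This is layered for $a_1>a_2>b_2>b_4>b_1>b_3>V>b_5$. By (R2), the action and the product delete $b_1,b_3$ and $b_2,b_4$. The result is $(a_1\,V)(a_2\,b)$, with $a_1>a_2>V>b$.

For the right side, we apply $\Delta\ot\id$ and then let the second factor act on $\wt V$. By (R2) we get $(a_4\,b)(a\,V)$, in which $a$ passes over $b$. We pass the first block under the second, and apply $\rho^\circ$ to $(a\,V)$. This gives
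$$
(a_1\,V)(a_2\,a_3)(a_4\,b).
$$
Here $a_1,a_2,a_3,V$ pass over $a_4$ and $b$, while $a_2$ passes over $V$ and $V$ over $a_3$. So this is layered for $a_1>a_2>V>a_3>a_4>b$. The product deletes $a_3,a_4$, and the result is again $(a_1\,V)(a_2\,b)$, with $a_1>a_2>V>b$. This proves \eqref{YD}.

Now set $\rho=(\id\ot\psi^{-1})\rho^\circ$, which is also a coaction. In terms of $\rho$, and by Lemma \ref{l:S2}, equation \eqref{YD} reads
$$
h_1v_0\ot h_2v_1=(h_2v)_0\ot(h_2v)_1\,S^2\sigma(h_1).
$$
Since $S^2(h_2)S(h_1)=\eps(h)$, we obtain
$$
h_2v_0\ot h_3v_1S\sigma(h_1)=(h_3v)_0\ot(h_3v)_1\,S^2\sigma(h_2)\,S\sigma(h_1)=\rho(hv),
$$
which is \eqref{sigma}.

It remains to check (1)--(3). The factor $V$ enters the above maps only through the action of $\a$ and through the operators $t_{ij}$ on $M^{\ot k}\ot V$. Since $c=0$ on $M$, these operators do not involve the action of $p$ on $V$. This proves (1).

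If $\gamma(v)=0$, then all the $t_{ij}$ annihilate $1\ot1\ot1\ot v$, because $\gamma(1)=0$ and $p\cdot1=0$ in $M$. This proves (2).

Modulo $\hbar$, the operators $t_{ij}$ between two factors $M$ vanish. By the infinitesimal braid relations, the operators $t_{iV}$ then commute. So all the associativity constraints are trivial, and the action is undeformed. The element $\rho(v)$ is obtained by applying $e^{t_{2V}/2}e^{-t_{3V}/2}$ to $1\ot1\ot1\ot v$, and then $m_0\circ(S_0\ot\id)$ to the second and third factors. The iterates of $\gamma$ take values in symmetric tensors, by \eqref{coact}. So the result is $\exp(-\gamma)(v)$, which proves (3).
\end{proof}

\section{The comparison theorem}\label{s:main}

\subsection{Comparison of the dg algebras}
By Proposition \ref{p:quant}(3), the map $H\to\wt N$, $h\mapsto h\cdot1$, is congruent to the identity of $U$. It is therefore invertible, and we denote its inverse by $J:U\to H$.

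\begin{theorem}\label{thm:main}
Let $\a$ be a Lie bialgebra over $R$, let $\theta$ be a biderivation of $\a$, and let $\sigma=e^{\hbar\theta}$. The dg algebras $(E,\hbar d_\theta)$ and $C^\bullet_\sigma(U_\hbar(\a))$ are equivalent. The induced isomorphism in degree zero is the restriction of $J$,
$$
J:C_\theta(\a)\xrightarrow{\ \sim\ }C_\sigma(U_\hbar(\a)).
$$
\end{theorem}

\begin{proof}
Let $\cZ$ be the dg algebra of graded endomorphisms of $I^\bullet$ which are right $K^\bullet$-linear and commute with $\a$ and $\gamma$. Let $e=1\ot1\in I^0$, and let $Z^k$ be the kernel of $\gamma$ on $I^k$. The map
$$
\cZ\to Z^\bullet,\qquad f\mapsto f(e),
$$
is an isomorphism of complexes. Indeed, its inverse sends $z$ to the map $u\ot\omega\mapsto(uz)\omega$, which commutes with $\gamma$ by \eqref{univ}.

Consider the total complexes
$$
P=E(I^\bullet),\qquad P'=B^\bullet(\wt{I}^\bullet).
$$
By Lemmas \ref{l:CE} and \ref{l:cobar}, they are left dg modules over $(E,\hbar d_\theta)$ and $C^\bullet_\sigma(H)$, respectively. By Lemma \ref{l:CE} and Proposition \ref{p:quant}(1), the algebra $\cZ$ acts on both by module endomorphisms. So both are bimodules, with $\cZ^{\mathrm{op}}$ acting on the right. In both, $e$ is a cocycle. By Lemma \ref{l:bimod}, it suffices to show that the four maps given by acting on $e$ are quasi-isomorphisms.

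We have $E(N)=(E,\hbar d_\theta)$. By Lemma \ref{l:cobar} and Proposition \ref{p:quant}(2), we have $B^\bullet(\wt N)\simeq C^\bullet_\sigma(H)$. So the two maps given by the left actions are the maps
$$
E(N)\to E(I^\bullet),\qquad B^\bullet(\wt N)\to B^\bullet(\wt I^\bullet)
$$
induced by $N\to I^\bullet$. For each $n$, they are obtained by tensoring $N\to I^\bullet$ with $\wedge^n\a$ or $H^{\ot n}$. The bicomplexes lie in the first quadrant, so both maps are quasi-isomorphisms modulo $\hbar$. We conclude by Lemma \ref{l:flat}.

The two maps given by the action of $\cZ$ are the inclusions of $Z^\bullet$ in $P$ and $P'$. The second one is a morphism of complexes by Proposition \ref{p:quant}(2). Fix $k$, and set $W=(U\ot\wedge^k\a)/\hbar$.

By \eqref{cofree}, the complex $E(I^k)/\hbar$ is the tensor product of $W$ with the de Rham complex of $S(\a/\hbar)$. Its cohomology is $W$, in degree $0$. By Lemma \ref{l:flat}, the module $Z^k=H^0(E(I^k))$ is topologically free and $Z^k/\hbar=W$. So $Z^k\to E(I^k)$ is a quasi-isomorphism modulo $\hbar$.

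By \eqref{cofree}, Proposition \ref{p:quant}(3) and Taylor's formula, the comodule $\wt I^k/\hbar$ is the cofree comodule $W\ot S(\a/\hbar)$. The cohomology of its cobar complex is again $W$, in degree $0$. So $Z^k\to B^\bullet(\wt I^k)$ is also a quasi-isomorphism modulo $\hbar$.

Passing to total complexes and applying Lemma \ref{l:flat}, we see that $Z^\bullet\to P$ and $Z^\bullet\to P'$ are quasi-isomorphisms. This proves the equivalence.

In degree zero, Lemma \ref{l:bimod} shows that $u\in C_\theta(\a)$ corresponds to the element $h$ such that $h\cdot e=u\ot1$. As $\wt N\to\wt I^0$ is an injective morphism of modules, this means that $h=J(u)$.
\end{proof}

\subsection{Consequences}
Let $\g$ be a Lie bialgebra over $\kk$ with a biderivation $\theta$, and take $\a=\g[[\hbar]]$. Then $(E,d_\theta)$ is obtained by extension of scalars from a dg algebra $(E_\g,d_\theta)$ over $\kk$.

\begin{corollary}\label{cor:zero}
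There is an isomorphism of algebras $C(\g)[[\hbar]]\simeq C(U_\hbar(\g))$ which reduces modulo $\hbar$ to the inclusion $C(\g)\subset U(\g)$.

More generally, the torsion of $H^n(C^\bullet_\sigma(U_\hbar(\g)))$ is annihilated by $\hbar$ and is isomorphic to $d_\theta E_\g^{n-1}$. The quotient of the cohomology by its torsion is isomorphic, as a graded algebra, to $H^\bullet(E_\g,d_\theta)[[\hbar]]$.
\end{corollary}

\begin{proof}
The $n$th cohomology of $(E_\g[[\hbar]],\hbar d_\theta)$ is $(\ker d_\theta)^n[[\hbar]]/\hbar\,(d_\theta E_\g^{n-1})[[\hbar]]$. The statements now follow from Theorem \ref{thm:main} and Lemma \ref{l:ker}.
\end{proof}

If $\g$ is finite dimensional, we may take $\theta=0$ and dualize. By Remark \ref{r:KB}, the continuous Hochschild complex of $U_\hbar(\g)^*$ is then quasi-isomorphic to the complex of forms on the formal group of $\g$, with coefficients in $R$ and with $\hbar$ times the Koszul--Brylinski differential.

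\begin{corollary}
Let $\cc$ be a finite dimensional coboundary Lie bialgebra. The cocommutative elements of $U_\hbar(\cc^*)$ form a commutative algebra, isomorphic to $S(\cc^*)^\cc[[\hbar]]$.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.3]{EH} and its proof, there is an injective algebra morphism $S(\cc^*)^\cc\to U(\cc^*)$ whose image is the space $C(\cc^*)$ of Poisson traces. We compose it with the isomorphism of Corollary \ref{cor:zero}.
\end{proof}

This gives a quantization of the commutative subalgebra of \cite{EH} without the assumption that $\cc$ has a twist quantization.

\begin{remark}
The functor $U_\hbar$ is given by universal formulas (\cite[\S5]{Se}). By \cite{EE}, it is therefore an equivalence between Lie bialgebras over $R$ and QUE algebras. So Theorem \ref{thm:main} applies to every QUE algebra $H$ and to every Hopf automorphism congruent to the identity. If $H=U_\hbar(\a)$, the elements of $C(\a/\hbar)$ which lift to $C(H)$ are exactly those which lift to the kernel of $\delta_U$ on $U(\a)$.
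\end{remark}

\section{Algebraic Poisson groups}\label{s:group}

Let $G$ be a connected affine algebraic Poisson group over $\kk$, with Lie bialgebra $\g$. We take $\a=\g[[\hbar]]$ and $\theta=0$. As $G$ is connected, $\kk[G^n][[\hbar]]$ embeds in the dual of $U^{\ot n}$, and the Poisson bracket is the transpose of $\delta_U$. We set $\cA=\kk[G][[\hbar]]$.

\subsection{Regular maps}
We call a map $U^{\ot m}\to U^{\ot n}$ \emph{regular} if its transpose sends $\kk[G^n][[\hbar]]$ to $\kk[G^m][[\hbar]]$. Regular maps are stable under composition, tensor products and $\hbar$-adic limits. For $\xi\in\g^*$, let $L_\xi$ be the transpose of $(\xi\ot\id)\circ d_0:U\to U$.

\begin{lemma}\label{l:reg}
The Hopf operations of $H$ are regular, and so are the action and the coaction of $H$ on $\wt N$. Moreover $L_\xi(\kk[G])$ is contained in the span of the Poisson brackets of elements of $\kk[G]$.
\end{lemma}

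\begin{proof}
The Hopf operations of $U$, the action of each element of $\g$, and $\delta_U$ are regular. So is $D$, because
$$
D=m_0\circ(\id\ot\phi)\circ\Delta_0,\qquad \phi=m_0\circ(S_0\ot\id)\circ\delta_U.
$$
Indeed, both sides of the first equality are derivations, and they agree on $\g$.

Choose $g\in\kk[G]$ with differential $\xi$ at the unit, and let $\vartheta\in\{0,-D\}$. By Lemma \ref{l:ker}, the map $(\xi\ot\id)\circ d_\vartheta$ is the composite of $(\id\ot\vartheta)\Delta_0-\delta_U$ with $u\ot v\mapsto\langle g,vS_0(u_2)\rangle u_1$. So it is regular. For $\vartheta=0$, this also proves the assertion on $L_\xi$.

The maps $\gamma$ of $N$ and $M$ are $\hbar d_0$ and $\hbar d_{-D}$, and $p$ acts by $-D$. So on tensor products of copies of $M$ and $N$, the operators $t_{ij}$ are regular and divisible by $\hbar$. The identification $F(M\ot V)=V$ is given by a regular map with a regular section. The maps $\tau$ are congruent to $u\ot v\mapsto u_1\ot S_0(u_2)v$, which has a regular inverse, so their inverses are regular. All the maps in the statement are built from these.
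\end{proof}

Transposing the operations of $H$ thus makes $\cA$ a Hopf algebra $\kk[G]_\hbar$, which quantizes $G$. We write $\star$, $\Delta_\hbar$ and $S_\hbar$ for its operations, and $\Delta_G$ for the coproduct of $\kk[G]$.

\subsection{Traces}
Let $\operatorname{Tr}(G)$ be the convolution algebra of linear forms on $\kk[G]$ which vanish on Poisson brackets. These forms need not be supported at the unit.

\begin{theorem}\label{thm:group}
The convolution algebra of $R$-linear traces on $\kk[G]_\hbar$ is isomorphic to $\operatorname{Tr}(G)[[\hbar]]$. The isomorphism is $\ell\mapsto\ell\circ J^t$, and $J^t$ is an automorphism of the $R$-module $\cA$ congruent to the identity.
\end{theorem}

\begin{proof}
The map $J^{-1}$ is regular by Lemma \ref{l:reg} and is congruent to the identity. So $J$ is regular as well.

For $\ell\in\operatorname{Tr}(G)[[\hbar]]$, set $T_\ell=(\id\ot\ell)\circ\Delta_G$. This endomorphism of $\cA$ commutes with the transpose of the action of $U$ on $N$. Transposing the identity $d_0(uv)=d_0(u)v+u\,d_0(v)$ gives
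$$
\Delta_G(L_\xi f)\in(L_\xi\ot\id)\Delta_G(f)+\sum_{\zeta\in\g^*}\kk[G]\ot L_\zeta(\kk[G]),\qquad f\in\kk[G].
$$
By Lemma \ref{l:reg} we have $\ell\circ L_\zeta=0$, so $T_\ell$ commutes with each $L_\xi$. As in Proposition \ref{p:quant}(1), it follows that $T_\ell$ commutes with the transposes of the action and of the coaction of $H$ on $\wt N$.

The map $J:\wt N\to H$ identifies this action with the product of $H$. By \eqref{sigma}, it identifies the coaction with $h\mapsto h_2\ot h_3S(h_1)$. So the operator $T'_\ell=(J^t)^{-1}T_\ell J^t$ satisfies
$$
\Delta_\hbar\circ T'_\ell=(\id\ot T'_\ell)\circ\Delta_\hbar,\qquad
T'_\ell\big(S_\hbar(g_2)\star f\star g_1\big)=S_\hbar(g_2)\star T'_\ell(f)\star g_1.
$$

Let $\eps_G$ be evaluation at the unit. Since $J(1)=1$, the form $\ell'=\ell\circ J^t$ is equal to $\eps_G\circ T'_\ell$. The first identity gives $T'_\ell=(\id\ot\ell')\circ\Delta_\hbar$. Composition of such operators corresponds to convolution, both for $\Delta_G$ and for $\Delta_\hbar$. Hence $\ell\mapsto\ell'$ is a morphism of algebras.

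The second identity gives $\ell'(S_\hbar(g_2)\star f\star g_1)=\eps_G(g)\ell'(f)$. Therefore
$$
\ell'(f\star g)=\ell'\big(S_\hbar(g_2)\star g_3\star f\star g_1\big)=\ell'(g\star f),
$$
so $\ell'$ is a trace.

The map $\ell\mapsto\ell'$ is clearly injective. Let now $\chi$ be a trace on $\kk[G]_\hbar$. Its reduction modulo $\hbar$ is an element $\ell_0$ of $\operatorname{Tr}(G)$, and $\chi-\ell_0'$ is $\hbar$ times a trace. Iterating, we obtain $\chi=(\sum_n\hbar^n\ell_n)'$ with $\ell_n\in\operatorname{Tr}(G)$. So the map is surjective.
\end{proof}

\end{document}
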